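\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fn}{{\mathfrak n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\begin{document}
\title[Small Quadratic Curvature Decay]{Manifolds with Small Quadratic Curvature Decay and No Asymptotically Flat Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct complete $4$-manifolds, with arbitrarily small quadratic curvature decay constant, that admit no asymptotically flat metric. This answers a question of Petrunin and Tuschmann.
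\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete connected noncompact Riemannian manifold and let $r$ be the distance from a basepoint $\star$. The asymptotic curvature of $M$ is
\begin{equation}
A(M)=\limsup_{x\to\infty}\ \sup_{P\subset T_xM} r(x)^2\,|K(P)|,
\end{equation}
where $P$ runs over $2$-planes. One says that $M$ is asymptotically flat if $A(M)=0$.

Every noncompact $n$-manifold has a complete metric with $A(M)$ bounded in terms of $n$ \cite[p. 96]{Gr}, \cite{LS}, and every noncompact surface has an asymptotically flat one \cite{Ab}. Lott showed that if $A(M)$ is small, $M$ is noncollapsed at infinity and its volume growth is pinched and Euclidean, then the ends of $M$ are cones over spherical space forms \cite{Lo}. Petrunin and Tuschmann allowed collapsing, but assumed that the rescalings of $M$ converge to a metric cone. Under this assumption they showed that an asymptotically flat manifold has finite topological type, and listed the possible cones of its simply connected ends \cite{PT}. For further results, under an integral decay condition, see \cite{CL}.

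The topological conclusions of these papers do not distinguish between $A(M)$ being small and $A(M)$ being zero. Petrunin and Tuschmann asked whether in each dimension $n$ there is an $\epsilon(n)>0$ such that every complete $n$-manifold with $A(M)\le\epsilon(n)$ admits an asymptotically flat metric \cite[Section 3, Question 2]{PT}. We show that the answer is no.

\begin{theorem}\label{thm1}
For every $\epsilon>0$ there is a complete connected noncompact Riemannian $4$-manifold $M$, with $A(M)\le\epsilon$, whose underlying smooth manifold has no complete asymptotically flat metric.
\end{theorem}

The closest earlier result, which we will use, is the following theorem of Li and Sun \cite{LiS}. It was conjectured in \cite{PT}.
\begin{quote}
{\it There is no asymptotically flat $4$-manifold with a simply connected end whose rescalings converge to the half-plane $\R\times[0,\infty)$.}
\end{quote}
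Such ends do exist with $A(M)$ arbitrarily small \cite[Section 3]{PT}. This separates the two conditions for metrics. It does not separate them for manifolds, since the end in question also has a flat metric. To prove Theorem \ref{thm1} one has to deal with all asymptotically flat metrics on a given manifold, including those without a cone at infinity.

Fix a prime $p\equiv1 \pmod{24}$ and a quadratic nonresidue $q$ modulo $p$, for example $p=73$ and $q=5$. Let $L$ be the lens space $L(p,q)$. An {\em $L$-end} is an end with a neighborhood diffeomorphic to $L\times[0,\infty)$. Theorem \ref{thm1} is an immediate consequence of the next two results.

\begin{theorem}\label{thm2}
For every $\epsilon>0$ there is a complete connected $4$-manifold with $A(M)\le\epsilon$ and infinitely many $L$-ends.
\end{theorem}

\begin{theorem}\label{thm3}
An asymptotically flat $4$-manifold has only finitely many $L$-ends.
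\end{theorem}

Theorem \ref{thm3} has no hypothesis on volume growth, cone structure or topological type.

Both proofs start from ideas in \cite{Lo}. For Theorem \ref{thm2} we use a self-similar chain of surfaces with slowly varying cone angle, as in \cite[Theorem 2]{Lo}, where the existence of such examples is credited to Kleiner. For Theorem \ref{thm3} we use the idea behind \cite[Theorem 1]{Lo}: rescaling limits are flat away from the basepoint, and equality in volume comparison makes them conical. We apply it to volume multiplied by a weight that cancels one collapsed direction. The result is that weighted volume can only escape to infinity through necks modeled on $\R^4$ minus a point or a line. A first weight shows that all but finitely many $L$-ends collapse, and a second shows that all but finitely many collapse in two directions. The linking form of $L$ then forces a torus action on such an end, with singular orbits going out to infinity. A third weight shows that the end is asymptotic to the half-plane, which contradicts the theorem of Li and Sun.

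The paper is organized as follows. Section \ref{limits} collects facts about rescaling limits and Section \ref{necks} contains the weighted volume argument. We prove Theorem \ref{thm2} in Section \ref{pf2} and Theorem \ref{thm3} in Section \ref{pf3}. For convergence and collapsing theory we refer to \cite{CFG}, \cite{Fu} and \cite{Pe}.

\section{Rescaling limits}\label{limits}

In this section and the next, $(M,g)$ is an oriented asymptotically flat $4$-manifold and all points are far from $\star$. The letters $C,c$ denote positive constants that do not depend on the point or on the index of a sequence.

The {\em chart} at $x$ is the ball of radius $r(x)/2$ in $T_xM$, with the metric $r(x)^{-2}\exp_x^*g$. We write $D_a$ for the concentric ball of radius $a$. Functions on $M$ are pulled back to the chart, with lengths divided by $r(x)$. If $x_i\to\infty$ then the charts converge locally in $C^{1,\sigma}$ to a Euclidean ball. A {\em deck transformation} is an isometric embedding of $D_{1/5}$ in the chart which preserves $\exp_x$ and moves the center by at most $1/5$. Put
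\[
v(x)=r(x)^{-4}\vol B_g(x,r(x)/100).
\]
Path lifting gives the following standard count; see \cite[Section 4]{CGT}. Any point of $M$ has at most $C/v(x)$ preimages in $D_{1/10}$, and any point of $B_g(x,r(x)/100)$ has at least $c/v(x)$ preimages in $D_{1/20}$.

The index form, applied to linearly growing fields along a minimizing geodesic from $\star$, gives $\nabla^2r\le(1+o(1))/r$ in the barrier sense. Hence in the charts at $x_i$ a subsequence of $r$ converges uniformly, and $\nabla r$ converges almost everywhere. The gradients converge locally uniformly if the limit is smooth. The limit function, again called $r$, satisfies
\begin{equation}\label{Q}
|\nabla r|=1\ \text{ a.e.},\qquad Q:=\mathrm{Id}-\nabla^2(r^2/2)\ \ge\ 0,
\end{equation}
where $Q$ is a matrix-valued measure.

Choose a smooth nonincreasing $\beta\ge0$, constant near $0$ and supported in $[0,10^{-3}]$, with $\int_{\R^4}\beta(|z|)\,dz=1$. Using the volume form of $\exp_x^*g$, put
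\begin{equation}
\rho(x)=\int_{|z|<r(x)/2}\beta\big(|z|/r(z)\big)\,r(z)^{-3}\,d\vol(z).
\end{equation}
Then $\rho$ is smooth and $|\rho/r-1|\le1/100$. By Hessian comparison, whenever $r$ converges in a sequence of charts, $\rho$ converges in $C^2$ on smaller balls. If the limit of $r$ is the distance from a point or a line then by symmetry the limit of $\rho/r$ is constant. Extend $\rho$ to a smooth positive function on $M$ and put
\[
u=\log\rho,\qquad h=\rho^{-2}g.
\]
The metric $h$ is complete and has bounded curvature. From now on, balls $B(x,a)$, distances and Lipschitz constants on $M$ refer to $h$, while gradients and $d\vol$ refer to $g$. By the Bishop--Gromov inequality, $v(x)$ is comparable to $\vol_hB(x,1)$.

For a vector field $X$ on a chart, let $\|X\|(x)$ be the root mean square of $|X|_g$ over the ball of $g$-radius $r(x)/100$ around $x$ in that chart. For a deck transformation $\gamma$, define $\|\gamma\|$ in the same way from its displacement function. Let $\sys(x)$ be the minimum of $\|\gamma\|(x)$ over $\gamma\ne1$. By the above count and the pigeonhole principle, $\sys/r$ is small when $v$ is small. A Euclidean Killing field satisfies
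\begin{equation}\label{norm}
\|X\|^2=|X|^2+c\,r^2|\nabla X|^2,
\end{equation}
and $|\nabla X|$ is constant.

We use the theorem of Cheeger, Fukaya and Gromov in the following form \cite[Theorems 1.3 and 1.7, Sections 5--8]{CFG}; for the uniform curvature bound see \cite{Ro}, \cite{Ka}. For every $\epsilon>0$ there are a number $\iota>0$, a metric $h'$ and a sheaf $\fn$ of nilpotent Lie algebras of local $h'$-Killing fields on $M$ such that:
\begin{itemize}
\item[(N1)] $h'$ and its connection are $\epsilon$-close to those of $h$, and the curvature of $h'$ is bounded independently of $\epsilon$.
\item[(N2)] The orbits of $\fn$ are compact infranilmanifolds of diameter less than $\epsilon$. The sheaf is locally constant along each orbit.
\item[(N3)] The lifted action on the frame bundle is locally free. Its orbits are nilmanifolds with second fundamental form at most $1/\iota$ and normal injectivity radius at least $\iota$.
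\end{itemize}
Property (N3) records that the lifted orbits are constructed as the fibers of local fibrations over manifolds of bounded geometry.

\begin{lemma}\label{short}
There is a $\delta\in(0,1)$, depending on $\epsilon$, with the following properties.
\begin{enumerate}
\item $v(x)$ is at least $\delta$ times the volume of a lifted orbit over $x$.
\item A deck transformation with $\|\gamma\|\le\delta r(x)$ is, on $D_{1/6}$, the time-one map of a section $X$ of $\fn$. Its displacement vector is $X+O(\|\gamma\|^2/r)$.
\end{enumerate}
In particular, the orbit of $x$ has positive dimension if $\sys(x)\le\delta r(x)$.
\end{lemma}
\begin{proof}
Part (1) follows by taking a tube around the lifted orbit. For (2), join a frame over $D_{1/6}$ to its image under $\gamma$ by a short path. This projects to a loop in the tube, which retracts to a short loop in the lifted orbit. Through short loops, the latter is homotopic to the trajectory of a small germ $X$ of $\fn$. The homotopy lifts to the chart, so $\exp X$ and $\gamma$ agree on one frame and hence near it. The germs patch together, since a small logarithm is unique. The estimate follows from the equation for the flow. Finally, $X$ cannot vanish at the center if $\gamma\neq1$.
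\end{proof}

Suppose that $\epsilon_i\to0$ and $x_i\to\infty$, and that $X_i$ are sections over the charts with $\|X_i\|(x_i)=r(x_i)$. By (N1) and the Killing equation, a subsequence converges in $C^1$ to a nonzero field $X$. By (N2), $X$ preserves every limit of uniformly Lipschitz functions pulled back from $M$, in particular $r$ and $\rho$. Thus {\em $X$ is a Euclidean Killing field with $Xr=0$.}

We also note that averaging does not disturb $u$. Let $\bar u$ be the average of $u$ over a local circle or torus action generated by sections of $\fn$. Then
\begin{equation}\label{avg}
\bar u-u\to0\ \text{ in } C^2.
\end{equation}
Indeed, if $\Phi_i$ are elements of the groups then they subconverge in $C^2$, as isometries between charts whose connections converge. So $u\circ\Phi_i$ subconverges in $C^2$, and by (N2) it has the same limit as $u$.

\section{Necks}\label{necks}

For each $i$, take the above structure with $\epsilon=1/i$, and let $\delta_i$ be given by Lemma \ref{short}. Let $\chi_i:M\to[0,1]$ be uniformly Lipschitz functions and let $\Omega_i$ be the $10$-neighborhood of $\supp\chi_i$. Assume that $\inf_{\Omega_i}r\to\infty$. We consider weights $w$ on $\Omega_i$ of one of three kinds.
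\begin{itemize}
\item[(a)] $w=1$.
\item[(b)] $w=r/\sys$, assuming that $\sup_{\Omega_i}(\sys/r)=o(\delta_i)$.
\item[(c)] $w=r/\min_{|\xi|=1}\|\xi\|$, assuming that sections of $\fn$ generate an effective $T^2$-action on a neighborhood of $\Omega_i$. Here $\xi$ lies in the Lie algebra of $T^2$, which is given a fixed Euclidean norm.
\end{itemize}
We drop the index $i$. In this section $o(1)$ refers to $i\to\infty$, uniformly for points within distance $9$ of $\supp\chi$.

In cases (b) and (c), Section \ref{limits} shows that in any sequence of charts, $w/w(x)$ subconverges uniformly on $D_{1/10}$ to a function
\begin{equation}\label{w}
w=r\big/\min_{X\in\mathcal X}\|X\|,
\end{equation}
where $\mathcal X$ is a compact set of nonzero Euclidean Killing fields with $Xr=0$. In particular, $\log w$ has bounded oscillation on unit balls. Put
\begin{equation}
m=wv,\qquad d\mu=w\,r^{-4}d\vol,\qquad
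\nu(\phi)=\int r\,\langle\nabla r,\nabla\phi\rangle\,d\mu.
\end{equation}
Then $m(x)$ is comparable to $\mu(B(x,1))$.

\begin{lemma}\label{flat}
In a limit chart, $\nu$ is a nonnegative measure on $D_{1/10}$. If it vanishes then either $r$ is the distance from a point, or $r$ is the distance from a line and $w/r$ is constant. Whenever $w$ is as in (\ref{w}) and $w/r$ is constant near a point, each minimizer $X$ at that point is a translation.
\end{lemma}
\begin{proof}
Write $\partial_r=\nabla r$. Integration by parts gives
\[
\nu=w\,r^{-4}\,(\tr Q-r\partial_r\log w).
\]
If $w=1$ then $\nu\ge0$, and $\nu=0$ implies $Q=0$. Together with $|\nabla r|=1$, this makes $r$ the distance from a point.

For $X\in\mathcal X$, differentiating $r^2/2$ twice along $X$ gives $\frac12r\partial_r|X|^2=|X|^2-Q(X,X)$ wherever $r$ is twice differentiable. By (\ref{norm}),
\begin{equation}\label{dX}
\tfrac12\,r\partial_r\|X\|^2=\|X\|^2-Q(X,X).
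\end{equation}
Hence the singular part of $\nu$ is that of $wr^{-4}\tr Q$, and its density is almost everywhere
\[
w\,r^{-4}\left(\tr Q-\frac{Q(X,X)}{\|X\|^2}\right)\ge0,
\]
where $X$ is a minimizer at the point in question.

Suppose that $\nu=0$. Then $Q$ has no singular part. At almost every point with $Q\neq0$, the minimizer $X$ has $\nabla X=0$ and $Q$ is the orthogonal projection onto $X$. If this happens at one point, with minimizer $X_0$, then $r$ is invariant under the translation $X_0$, so $Q(X_0,X_0)=|X_0|^2$ almost everywhere. Then $Q$ is the projection onto $X_0$ throughout, and $\nabla(w/r)=0$. This is the second alternative. Otherwise $Q=0$, which is the first.

For the last statement, $\|X\|$ has a local minimum at the point. Follow a unit speed segment from it along which $r$ decreases at unit rate; such a segment arises as a limit of minimizing geodesics. Along it, $\|X\|^2$ has a nonnegative initial derivative. Since $r^2/2$ is $X$-invariant and has Hessian at most $\mathrm{Id}$, the initial derivative of $|X|^2$ is nonpositive. By (\ref{norm}), $\nabla X=0$.
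\end{proof}

\begin{definition}
A point $x$ is $\eta$-good if on $D_{1/20}$ in its chart, either
\begin{enumerate}
\item $r$ is within $\eta$ of the distance from a point (type $4$), or
\item $r$ is within $\eta$ of the distance from a line, and $w/w(x)$ is within $\eta$ of $r$ (type $3$).
\end{enumerate}
\end{definition}

\begin{lemma}\label{local}
Let $\phi\ge0$ be supported within a bounded distance of $x$ and within distance $5$ of $\supp\chi$, and let it be uniformly bounded and Lipschitz. Then
\begin{equation}\label{L1}
\nu(\phi)\ge-o(1)\,m(x).
\end{equation}
If $\phi=1$ on $B(x,1)$ and $\nu(\phi)\le o(1)\,m(x)$, then $x$ is $o(1)$-good.
\end{lemma}
\begin{proof}
For (\ref{L1}), a partition of unity reduces us to $\supp\phi\subset B_g(x,r(x)/100)$. Take a bump function supported in $D_{1/10}$ and equal to $1$ on $D_{1/20}$. Let $\zeta$ be its quotient by its sum over the fibers of $\exp_x$. Then $\nu(\phi)$ equals $\nu(\zeta\phi)$, computed in the chart. By the count of preimages, $\zeta\phi/v(x)$ is uniformly bounded and Lipschitz. Since $\nabla r$ converges almost everywhere, we can pass to the limit and apply Lemma \ref{flat}.

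For the second statement, take a test function $\zeta\ge0$ on $D_{1/10}$ and let $\phi'$ be $v(x)$ times its sum over the fibers. For a constant $c>0$ depending on $\zeta$ we have $c\phi'\le\phi$. Applying (\ref{L1}) to $\phi-c\phi'$ gives $\nu(\phi')\le o(1)m(x)$. So every limit measure vanishes on $\zeta$, and Lemma \ref{flat} applies.
\end{proof}

Fix a small $\eta$ and take $i$ large. Statements about good points will be proved by letting $\eta\to0$ and $i\to\infty$. In this way we see that at good points $|du|_h$ and $r\langle\nabla r,\nabla u\rangle$ are within $1/10$ of $1$. The type is determined by $\nabla^2\rho$, so it is constant on a connected set of good points.

\begin{lemma}\label{myers}
Let $\Sigma$ be the component through $x$ of a level set of $u$. If all points of $\Sigma$ within intrinsic distance $6$ of $x$ are good then they exhaust $\Sigma$. If they have type $4$ then $\pi_1(\Sigma)$ is finite and $v(x)$ is comparable to $1/|\pi_1(\Sigma)|$.
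\end{lemma}
\begin{proof}
In type $4$, the Gauss equation shows that $\Sigma$ has curvature close to $1$. The claims follow from Myers' theorem and Klingenberg's injectivity radius estimate for the universal cover.

In type $3$ the curvature of $\Sigma$ is close to that of $S^2\times\R$. Suppose that a minimizing geodesic of $\Sigma$ starts at $x$ and has length $5$. In a limit chart around one of its points, $\mathcal X$ contains a translation of the $\R$-factor, by Lemma \ref{flat}. Points of $\Sigma$ that are close in $M$ are close in $\Sigma$, as one sees in a chart. So by (N2), the limit of the intrinsic distance from $x$ is invariant under this translation. The limit geodesic is therefore tangent to $S^2$. The Ricci curvature along the geodesic is then close to $1$, which is impossible as $5>\pi\sqrt2$.
\end{proof}

Let $\cO$ be the interior of the union of those level components which lie in $\{\chi=1\}$ and consist of good points. The gradient flow of $u$ identifies each component of $\cO$ with a product $\Sigma\times(a,b)$, with $u$ as second coordinate. We call such a component a {\em neck}. It is {\em long} if $b-a>20$ and {\em infinite} if $b=\infty$. An infinite neck is a neighborhood of an end of $M$.

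Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. On a neck, define the flux
\[
F(s)=\int r\,\langle\nabla r,\nabla\psi(u-s)\rangle\,d\mu.
\]
It is comparable to the value of $m$ at any point of $\Sigma_s=\Sigma\times\{s\}$. The errors in (\ref{L1}) could a priori accumulate along a very long neck. The next lemma says that they do not.

\begin{lemma}\label{flux}
In case (c), assume that no long neck has type $4$. Then on every long neck,
\[
F(s')\le(1+o(1))\,F(s)\qquad\text{for }\ a+5\le s\le s'\le b-5.
\]
\end{lemma}
\begin{proof}
When $s'-s$ is bounded, apply (\ref{L1}) to $\psi(u-s)-\psi(u-s')$. Suppose that along a subsequence, $F(s')\ge(1+c)F(s)$. Let $s_0$ minimize $F$ on $[s,s']$ and let $s_1$ maximize it on $[s_0,s']$. Then $F(s_1)\ge(1+c)F(s_0)$, so $s_1-s_0\to\infty$. For fixed $t$ we have
\[
F(s_0)-F(s_0+t)\le0,\qquad F(s_1-t)-F(s_1)\le0.
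\]
By Lemma \ref{local}, the points with $u\in[s_0+3,s_0+t-2]$ or $u\in[s_1-t+3,s_1-2]$ are $o(1)$-good. Put $s_-=s_0+10$ and $s_+=s_1-10$. The bounded case gives $F(s_-)/F(s_0)\to1$ and $F(s_+)/F(s_1)\to1$. We obtain a contradiction by showing that
\begin{equation}\label{goal}
F(s_+)\le(1+o(1))F(s_-).
\end{equation}
Note that $F(s_\pm)=(1+o(1))\int\psi'(u-s_\pm)\,d\mu$.

Suppose first that the neck has type $4$. Each universal cover $\widetilde\Sigma_s$ is $C^{1,\sigma}$-close to a round sphere of radius about $1$. The eigenfunctions of its Laplacian with eigenvalues in $(1,6)$ span a $4$-dimensional orthogonal representation of the finite group $\pi_1(\Sigma)$. This representation depends continuously on $s$, so its isomorphism class is constant. Normalized evaluation maps $\widetilde\Sigma_s$ equivariantly to the unit sphere of the dual representation. For $s=s_\pm$ the map is $(1+o(1))$-biLipschitz, up to a fixed scale. Hence $\Sigma_{s_-}$ and $\Sigma_{s_+}$ are $(1+o(1))$-biLipschitz equivalent. Using the gradient flow of $u$, so are the slabs $|u-s_\pm|\le3$. Such a map preserves the weights (a) and (b) up to a factor $1+o(1)$, which proves (\ref{goal}).

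Now suppose that the neck has type $3$. We claim that there is a nowhere zero section $X$ of $\fn$, defined up to sign for $s_--2\le u\le s_++2$, such that:
\begin{itemize}
\item near both $s_-$ and $s_+$, its normalized limits are translations;
\item $w=(1+o(1))\,r/\|X\|$ near $s_+$, and $w\ge(1-o(1))\,r/\|X\|$ near $s_-$.
\end{itemize}
In case (b), let $\gamma$ and $\gamma'$ both realize $\sys$ at a good point. By Lemma \ref{flat} they are close, relative to their size, to translations of equal length along the line. One of $\gamma^{\pm1}\gamma'$ is then shorter, and hence trivial. So the minimizer is unique up to inversion, and is therefore locally constant. Let $X$ be its logarithm.

In case (c), let $X$ be a minimizer at one point of $\Sigma_{s_+}$, and put $\tau(s)=\max_{\Sigma_s}r|\nabla X|/|X|$. Then $\tau=o(1)$ near $s_+$. A Euclidean Killing field that preserves the distance from a line is the sum of a translation along the line and a rotation around it. It follows that as long as $\tau(s)\le1/10$, we have $\tau\le1/5$ on $[s-1,s]$ and
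\[
\tau(s-1)\le\tfrac12\tau(s)+\tfrac1{20}.
\]
The term $\frac1{20}$ can be replaced by $o(1)$ where the points are $o(1)$-good. Iterating inward, $X$ has no zeros and $\tau=o(1)$ near $s_-$. This proves the claim.

We now apply the Gauss--Bonnet theorem transversally to $X$. Let $\bar u$ be the average of $u$ over the circle or torus action. By (\ref{avg}), the $h'$-orthogonal complement $\mathcal H$ of $X$ in $\ker d\bar u$ is an $X$-invariant plane bundle, oriented by the choice of sign of $X$. Let $\nabla^{\mathcal H}$ be its induced connection, and put $\theta=h'(X,\cdot)/h'(X,X)$. The connection
\[
\nabla^{\mathcal H}-\theta\otimes(\nabla^{\mathcal H}_X-\mathcal L_X)
\]
is invariant and agrees with $\mathcal L_X$ in the direction $X$. So its curvature form $\omega$ is closed and annihilated by $X$. The $3$-form $\theta\wedge\omega$ is independent of the sign of $X$. It is closed, because $d\theta\wedge\omega$ is a $4$-form annihilated by $X$. Thus
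\[
I=\Big|\int\theta\wedge\omega\wedge d\psi(u-s)\Big|
\]
is independent of $s\in[s_-,s_+]$.

In charts near $s_\pm$, $\mathcal H$ and the normalized $\theta$ converge in $C^1$. Hence the connection forms converge uniformly, and $\omega$ converges weakly to the area form of the unit sphere normal to the line. Localize the integral as in the proof of Lemma \ref{local} and integrate by parts once. This gives
\[
I=(1+o(1))\int\psi'(u-s_\pm)\,\frac r{\|X\|}\,r^{-4}d\vol.
\]
So $F(s_+)=(1+o(1))I\le(1+o(1))F(s_-)$.
\end{proof}

\begin{proposition}\label{main}
Let $\eta$ be sufficiently small. Assume that for large $i$:
\begin{enumerate}
\item Outside a compact set, $\langle\nabla r,\nabla\chi\rangle\le0$ a.e., and each point with $0<\chi<1$ is within distance $C$ of a point $y$ which is not good and has $\chi=1$ on $B(y,3)$.
\item $w\le C_i\,r^C$ within distance $5$ of $\supp\chi$.
\item In case (c), no long neck has type $4$.
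\end{enumerate}
Then for all large $i$ and all $\delta>0$, the set $\{\chi=1,\ m\ge\delta\}$ is contained in the union of a compact set and finitely many infinite necks.
\end{proposition}
\begin{proof}
On each long neck $\cN$ put $\psi_\cN=\psi(u-a-5)-\psi(u-b+6)$, omitting the second term if $b=\infty$. Let $\cW$ be the complement in $\supp\chi$ of the sets $\{\psi_\cN=1\}$, and let $\cW^+$ be its $1$-neighborhood. For $R$ large put
\[
f=\min\{1,(R/r)^k\},\qquad
\Phi=\chi f\Big(1-\sum_\cN\psi_\cN\Big),\qquad
J=\int_{\cW^+}f\,d\mu.
\]
By (2) and volume comparison, we can fix $k$, independent of $i$, so that these integrals converge. Below, $C_i$ does not depend on $R$.

Consider the terms of $\nu(\Phi)$. The derivative of $f$ contributes nonpositively, and that of $\chi$ contributes at most $C_i$. Let $f_\cN$ be the minimum of $f$ on $\Sigma\times[a+5,a+6]$. Since $f$ is nonincreasing in $r$, the derivative of $\psi_\cN$ contributes at most
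\[
f_\cN\big(F(b-6)-F(a+5)\big)\le o(1)\,f_\cN\,F(a+5),
\]
by Lemma \ref{flux}; the first term is absent if $b=\infty$. These inner slabs are disjoint and lie in $\cW^+$. Hence
\begin{equation}\label{upper}
\nu(\Phi)\le C_i+o(1)J.
\end{equation}

Choose a maximal $4$-separated set $\{y_j\}$ among the points $y$ which are not good and have $\chi=1$ on $B(y,3)$. Let $\phi_j$ be a standard cutoff, equal to $1$ on $B(y_j,1)$ and supported in $B(y_j,2)$. By Lemma \ref{local} there is a $\tau>0$, independent of large $i$, with $\nu(\phi_j)\ge\tau\,m(y_j)$. Each point of $\cW$ is within a bounded distance of $\supp\chi-\cO$. By Lemma \ref{myers} and (1), outside a compact set it is therefore within a bounded distance of some $y_j$. Thus
\[
J\le C_i+C\sum_jf(y_j)\,m(y_j).
\]
Since $\Phi=f$ on $B(y_j,2)$, the function $\Phi-c\sum_jf(y_j)\phi_j$ is nonnegative. It is supported in the closure of $\cW$ and has local Lipschitz constant at most $Cf$. Applying (\ref{L1}) to it, with a partition of unity, gives
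\begin{equation}\label{lower}
\nu(\Phi)\ge(c\tau-o(1))J-C_i.
\end{equation}
For large $i$, (\ref{upper}) and (\ref{lower}) bound $J$ independently of $R$. So $\mu(\cW^+)<\infty$. It follows that $m$ tends to zero at infinity in $\cW$, and that $\sum_\cN F(a+5)<\infty$. By Lemma \ref{flux}, only finitely many of the sets $\{\psi_\cN=1\}$ contain a point with $m\ge\delta$. Those with $b<\infty$ are compact.
\end{proof}

\section{Proof of Theorem 2}\label{pf2}

In this section distances refer to the metrics being constructed, and $C$ is independent of $\epsilon$. It suffices to obtain $A(M)\le C\epsilon$ for small $\epsilon$.

Put $T^2=\R^2/\Z^2$, $e_1=(0,1)$ and $e_2=(p,q)$. The expanding eigendirections of hyperbolic matrices in $SL(2,\Z)$ are dense. So there are such a matrix $\Theta$ and independent linear forms $\alpha,\beta$ on $\R^2$ with
\[
\Theta^*\alpha=\lambda\alpha,\quad\Theta^*\beta=\lambda^{-1}\beta,\quad
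\alpha(e_1)=2\pi,\quad|\alpha(e_2)-2\pi|\le\epsilon.
\]
Replacing $\Theta$ by a power, we can make $\lambda$ as large as we like without changing $\alpha$ and $\beta$. Let $T_0$ be $T^2$ with the metric $\alpha^2+\beta^2$.

We first make a block with two $L$-ends. These ends are variants of the example in \cite[Section 3]{PT}. Let $B$ be the double cover of the flat half-plane $\{(x,y):y\ge0\}$ branched at $(0,1)$, and let $s$ be the distance from the branch point. Topologically $B$ is a strip. It has two boundary lines $\partial_1,\partial_2$, and two ends, each of which meets both lines. Let $W$ be obtained from $B\times T^2$ by collapsing the circles in the direction $e_k$ over $\partial_k$. Then $W$ has two $L$-ends.

For $k=1,2$, fix a smooth function $\chi_k$ on $B$ which is $1$ near $\partial_k$, vanishes near the other line and on $\{s\le1/2\}$, and depends only on the polar angle far out in each end. Fix a smooth $\kappa$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put
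\[
Y=\big(1+(y-1)\kappa(s/\epsilon)\big)\Big(1+\Big(\frac{2\pi}{\alpha(e_2)}-1\Big)\chi_2\Big),\qquad
a=\sum_{k=1}^2\frac{\beta(e_k)}{\alpha(e_k)}\chi_k,
\]
and for $\ell>0$ put
\begin{equation}
g_\ell=g_B+Y^2\alpha^2+\ell^2(\beta-a\alpha)^2.
\end{equation}
Near $\partial_k$ we have $Y\alpha(e_k)=2\pi y$ and $(\beta-a\alpha)(e_k)=0$. There $g_\ell$ is the smooth flat metric of a quotient of $\R^4$ by a screw motion. On $\{s\le\epsilon\}$ it is the product of a flat cone of angle $4\pi$ with $(T^2,\alpha^2+\ell^2\beta^2)$.

We claim that for all sufficiently small $\ell$,
\begin{equation}\label{block}
s^2|K|\le C\epsilon\qquad\text{on }\{s>0\}.
\end{equation}
On $\{\epsilon\le s\le2\epsilon\}$ the curvature is bounded by $C|\nabla^2Y|/Y\le C/\epsilon$. Elsewhere it vanishes unless some $\chi_k$ is nonconstant. Consider such a point, with values $s_0$ and $a_0$. Then $s_0\ge1/2$ and $y$ is comparable to $s_0$. Take local fiber coordinates with $d\xi=\alpha$ and $d\zeta=\ell(\beta-a_0\alpha)/s_0$. Then
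\[
s_0^{-2}g_\ell=s_0^{-2}g_B+(Y/s_0)^2d\xi^2+\big(d\zeta-\ell s_0^{-1}(a-a_0)\,d\xi\big)^2.
\]
In $C^2$ this is within $C\epsilon+C'\ell$ of the flat metric $s_0^{-2}g_B+(y/s_0)^2d\xi^2+d\zeta^2$, where $C'$ depends on $\alpha$ and $\beta$. This proves (\ref{block}).

Next we make the surface that carries the blocks. Let $S=\R\times S^1$ have a metric $dt^2+f(t)^2d\theta^2$ with
\[
f=1\text{ on }[-1,1],\quad 0\le f''\le\epsilon f/t^2,\quad
f'=1\text{ for }t\gg0,\quad f'=-2\text{ for }t\ll0.
\]
Such an $f$ exists, since an increasing positive solution of $f''=\epsilon f/t^2$ has unbounded slope, and we can cut off the coefficient so as to stop at a prescribed slope. The ends of $S$ are ends of flat cones, of angles $2\pi$ and $4\pi$. Take $\lambda$ large. Let $S'$ be obtained from $S$ by cutting off both ends at cone radius $\lambda^{1/2}$, and removing a flat disk of radius $\lambda^{-1/2}$ centered on $\{t=0\}$.

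For $j\ge0$ put
\[
P_j=(\lambda^j\cdot S')\times T_0,\qquad
W_j=\lambda^{j+1}\cdot\big(W\cap\{s\ge\lambda^{-1/2}\},\ g_{\ell_j}\big),\qquad\ell_j=\lambda^{-2j-2},
\]
where the dot denotes multiplication of lengths. Glue the boundary component of $P_j$ at the end of angle $2\pi$ to the boundary of the removed disk in $P_{j+1}$. Near the boundary of $W_j$ the fiber metric is
\[
\lambda^{2j+2}\alpha^2+\lambda^{-2j-2}\beta^2=(\Theta^{j+1})^*(\alpha^2+\beta^2).
\]
So we can use $\Theta^{j+1}$ to glue $W_j$ to the boundary component of $P_j$ at the end of angle $4\pi$. Finally, fill the disk back in to $P_0$ and put $\star$ there. All gluings take place along the same circle in a flat cone, times $T_0$. We obtain a smooth complete connected manifold $M$ with infinitely many $L$-ends.

For large $\lambda$, summing a geometric series shows that the two outer boundary components of $P_j$ lie within distance $C\lambda^{j+1/2}$ of $\star$. Hence on $P_j$ we have $r\le C\lambda^j(1+|t|)$. The curvature there vanishes for $|t|\le1$ and is otherwise bounded by $\epsilon\lambda^{-2j}t^{-2}$. On $W_j$, following horizontal lifts of radial segments in $B$ gives $r\le C\lambda^{j+1}s$. With (\ref{block}), we conclude that $r^2|K|\le C\epsilon$ on $M$. \qed

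\section{Proof of Theorem 3}\label{pf3}

We begin with the topological properties of $L$ that we need. Part (1) is a version of Hantzsche's argument \cite{Ha}.

\begin{lemma}\label{top}
Let $N$ be a closed connected hypersurface in $L\times(0,1)$.
\begin{enumerate}
\item The torsion of $H_1(N)$ has the form $\Z_p\oplus G\oplus G$ if $N$ separates the two ends, and $G\oplus G$ otherwise.
\item If $N$ bounds a compact region $V$ of Euler characteristic zero then $b_1(N)$ is odd. If moreover $b_1(N)=1$ then $H^1(V;\Z)\to H^1(N;\Z)$ is onto.
\item If $N$ is an infranilmanifold then it does not separate the two ends.
\end{enumerate}
\end{lemma}
\begin{proof}
As $H^1(L;\Z_2)=0$, $N$ divides $L\times[0,1]$ into two parts $V$ and $V'$. Put $L_k=L\times\{k\}$. There is an exact sequence
\[
0\to H_1(N)\to H_1(V)\oplus H_1(V')\to\Z_p\to0,
\]
and a part containing $L_k$ retracts onto it. If $L_0\subset V$ and $L_1\subset V'$ then
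\[
H_1(N)\cong\Z_p\oplus H_1(V,L_0)\oplus H_1(V',L_1),
\]
and by duality and excision $H_1(V,L_0)\cong H^3(V,N)\cong H^2(V',L_1)$. If $L_0\cup L_1\subset V'$ then
\[
H_1(N)\cong H_1(V)\oplus H_1(V',L_0),\qquad H_1(V',L_0)\cong H_2(V,N)\cong H^2(V).
\]
Part (1) follows from the universal coefficient theorem.

In the second case $H^2(L)\to H^2(V')$ is injective, so $H^1(N;\Z)=H^1(V;\Z)\oplus H^1(V';\Z)$. Also $b_2(V)=b_1(V')$ and $b_3(V)=0$. If the Euler characteristic of $V$ vanishes then $b_1(V)=1+b_1(V')$, which gives (2).

Suppose that an infranilmanifold $N$ separates the ends. Its projection to $L$ has degree $\pm1$. Let $\widehat N\to N$ be the canonical nilmanifold cover, whose degree has no prime factors other than $2$ and $3$. Then $\widehat N$ is a circle bundle over $T^2$, with fiber class $z$ and Euler number $e$. Let $a\in H^1(\widehat N;\Z_p)$ be the pullback of a generator of $H^1(L;\Z_p)$, and let $\mathrm{Bock}$ be the Bockstein operator. Since $-1$, $2$ and $3$ are squares modulo $p$, the linking form of $L$ shows that $\langle a\cup\mathrm{Bock}(a),[\widehat N]\rangle$ is a nonresidue. In particular it is not zero, so $e\ne0$. The torsion of $H_1(\widehat N)$ is generated by $z$, with self-linking $\pm1/e$. It follows that $a(z)\ne0$, that $p$ divides $e$, and that
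\[
\langle a\cup\mathrm{Bock}(a),[\widehat N]\rangle=\pm(e/p)\,a(z)^2.
\]
The deck group sends $z$ to $\pm z$ and preserves $a$, so it fixes $z$. By the transfer, the torsion of $H_1(N;\Z[\frac16])$ is the cyclic group $\Z_e\otimes\Z[\frac16]$. By (1) it must be $\Z_p$. Then $e/p=\pm2^k3^l$ is a square modulo $p$, a contradiction.
\end{proof}

Let $M$ be an asymptotically flat $4$-manifold. Passing to a double cover, we may assume that it is oriented. We return to the conventions of Sections \ref{limits} and \ref{necks}. If an infinite neck is a neighborhood of an $L$-end then its cross-section has fundamental group $\Z_p$.

\begin{lemma}\label{two}
Along all but finitely many $L$-ends, $v\to0$ and $v\,r/\sys\to0$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{main} with weight (a), and with $\chi_i=1$ outside a compact set. All necks have type $4$. If $v$ does not tend to zero along an $L$-end then the end is an infinite neck, so $v\ge c/p$ on it by Lemma \ref{myers}. By the proposition there are only finitely many such ends. We discard them.

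The proposition also shows that $v$ is as small as we like off a compact set and finitely many ends along which $v\not\to0$. So we can use weight (b), with $\chi_i$ equal to $0$ far out in those ends, and equal to $1$ on the rest of $M$ outside a compact set. Hypothesis (1) is clear. Hypothesis (2) follows from the bounded oscillation of $\log w$, applied along minimizing geodesics from $\star$. Now $m=v\,r/\sys$, which does not depend on $i$.

Consider a remaining $L$-end with points $x_j\to\infty$ such that $\inf m(x_j)>0$. For every small $\eta$ the end is an infinite neck, of type $3$ because $v\to0$. So the level components $\Sigma_j$ through $x_j$ have bounded diameter, and their local covers converge to $S^2\times\R$, with the $\R$-direction collapsing. The chart at $x_j$ has $O(1/v)$ deck transformations, and about $r/\sys$ of them are powers of the shortest one. As $m(x_j)$ is bounded below, the limit pseudogroup is one-dimensional. Hence a subsequence of $\Sigma_j$ converges to a $2$-orbifold of constant positive curvature, say $S^2/H$.

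When closed manifolds of bounded curvature and diameter lose exactly one dimension in the limit, they are eventually Seifert fibered over the limit orbifold \cite[Section 11]{Fu}. So $\pi_1(\Sigma_j)=\Z_p$ surjects onto $H$, and $|H|\le p$. The regular fibers have $h$-length comparable to $\sys/r$. Thus $m(x_j)$ is comparable to the area of $S^2/H$, and is eventually at least $c/p$. By Proposition \ref{main}, this happens for only finitely many ends.
\end{proof}

It remains to show that there is no $L$-end as in Lemma \ref{two}. Suppose that $E\cong L\times[0,\infty)$ is one. We will freely replace $E$ by $L\times[s,\infty)$. Fix a large $i$ and the corresponding sheaf $\fn$.

\begin{lemma}\label{torus}
After shrinking $E$, there is a locally finite family of disjoint compact regions, called holes, such that the complement $P$ of their interiors has the following properties outside a compact set.
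\begin{enumerate}
\item The boundary of each hole has a collar in $P$, of width at least $99$, foliated by $3$-dimensional orbits of $\fn$.
\item Sections of $\fn$ generate an effective $T^2$-action on $P$ without fixed points.
\item $v\ge c_i\,\sigma_1\sigma_2$ on $P$, where $\sigma_1$ and $\sigma_2$ are the minimum and maximum of $\|\xi\|/r$ over the unit circle in the Lie algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
Far out in $E$, all orbits have positive dimension. If the stalk of $\fn$ at $x$ is one-dimensional then Lemma \ref{short}(1) gives $v\ge c_i\sys/r$, which is eventually false. No orbit is open, and the generic isotropy of a nilpotent algebra of Killing fields is trivial. So the stalks on $E$ have dimension $2$ or $3$. Let $U\subset M$ be the open set where the dimension is $3$, and put $Z=M-U$.

At a point of $Z\cap E$ the lifted orbit is a flat torus. Its shortest period is at least $c\sys/r$ and its area is at most $v/\delta_i$. Hence its lattice $\Lambda$ of periodic fields has a basis of length at most $C_i\,v\,r/\sys$, which tends to zero. The corresponding deck transformations stay short when continued along paths of length at most $300$. By Lemma \ref{short}(2), the basis continues along these paths as periodic sections of $\fn$. If a path ends in $Z$ then the continuation lies in the lattice there, and by symmetry generates it. So $\Lambda$ is a well-defined local system, with fiber $\Z^2$, on the $150$-neighborhood of $Z$ in $E$.

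The orbit space of each component of $U$ is an interval. No component is unbounded in $E$, as its principal orbits would separate the ends of $E$, contrary to Lemma \ref{top}(3). For generic $t\in(100,101)$, the set at $h'$-distance $t$ from $Z$ is a locally finite union of principal $3$-dimensional orbits, at which this distance is regular. By Lemma \ref{top}(3), each such orbit in $E$ bounds a compact region of $E$. These regions are nested or disjoint. By local finiteness each lies in a maximal one, and we take the maximal ones as the holes. Only finitely many of the orbits meet the interior of $P$, and the components of $U$ are bounded in $E$. So outside a compact set, $P$ lies within $h'$-distance $t$ of $Z$. This gives (1), and $\Lambda$ is defined on $P$.

Let $V$ be a hole, with boundary $N$. It is a union of infranil orbits of positive dimension, so its Euler characteristic vanishes, as in \cite[Section 1]{CG}. By Lemma \ref{top}(2), $b_1(N)$ is $1$ or $3$. If it is $3$ then $N=T^3$ and $\Lambda|_N$ is trivial. If it is $1$ then every local system on $N$ that factors through $H_1(N)/\text{torsion}=\Z$ extends over $V$. In this case the orientable infranilmanifold $N$ is a torus bundle over a circle, whose fiber group acts unipotently on the stalk of $\fn$. So the orientation character of $\Lambda|_N$ factors through $\Z$.

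Thus the orientation character of $\Lambda$ extends over all holes. Since $\pi_1(E)=\Z_p$, it is trivial. The orbits of $\Lambda\otimes\R$ in each $N$ are then cooriented tori, which fiber $N$ over a circle and on which $\Lambda$ is trivial. Hence $\Lambda$ itself extends over all holes. There is no element of order $p$ in $GL(2,\Z)$, so $\Lambda$ is trivial. This gives the $T^2$-action. It has no fixed points by Lemma \ref{short}.

Finally, (3) holds on $Z$ by Lemma \ref{short}(1), and both sides change by bounded factors over bounded distances.
\end{proof}

The orbit space $P/T^2$ is a surface with isolated cone points. Far out, its boundary consists of circles coming from holes, and of curves of one-dimensional orbits. One of the latter curves must be unbounded. Otherwise a finite union of circles in the regular part would separate a large compact set from infinity. The preimage of one of them would be a $3$-torus separating the ends of $E$, contrary to Lemma \ref{top}(3).

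So a fixed nonzero $\xi\in\Lambda$ vanishes on an unbounded subset of $P$, disjoint from the collars. There $\xi$ rotates the normal plane with speed at least $2\pi$, so $\sigma_2\ge c_i$. For weight (c), Lemma \ref{torus}(3) gives
\begin{equation}\label{axis}
m=v/\sigma_1\ge c_i>0\qquad\text{on an unbounded set.}
\end{equation}

We check the hypotheses of Proposition \ref{main}. The orbits in a collar have small diameter and separate $\star$ from the hole. So $\log r$ increases toward the hole at a rate close to $1$, up to a small additive error. Define $\chi_i$ on each collar to be a nonincreasing function of $\log r$ which drops from $1$ to $0$ in the middle fifth. Put $\chi_i=0$ on the holes and $\chi_i=1$ on the rest of $P$. Then cut it off so that its support lies far out in $E$.

A point $y$ one fifth of the way along a collar is not good. Otherwise, in the limit we would get a $3$-dimensional nilpotent subalgebra of $\mathfrak{so}(4)$ or of $\mathfrak{so}(3)\oplus\R$, and there is none. This verifies (1). Hypothesis (2) follows as before, since a minimizing geodesic from $\star$ cannot go far past a separating orbit and return. For (3), a long neck of type $4$ would by (\ref{avg}) have a $T^2$-invariant cross-section $\Sigma$. Having finite fundamental group, $\Sigma$ would be $S^3$ or a lens space. Lemma \ref{top}(1) gives $|\pi_1(\Sigma)|\le p$, and then Lemma \ref{myers} contradicts $v\to0$.

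By Proposition \ref{main} and (\ref{axis}), for every small $\eta$ and all large $i$, the end $E$ is an infinite neck of type $3$.

Now let $s\to\infty$, while $\eta\to0$ and $i\to\infty$ sufficiently slowly. In any limit chart with $u-s$ bounded, $r$ is the distance from a line. The Lie algebra of $T^2$ converges to a $2$-dimensional abelian algebra that preserves $r$. This is spanned by the translation along the line and one rotation around it. The quotient of $\R^4$ by the corresponding group is the flat half-plane, with $r$ as the distance from a boundary point.

The orbit space of $\{\bar u=s\}$ is an interval, since this hypersurface has finite fundamental group. Follow a geodesic of the hypersurface orthogonal to the orbits. In the limit it is a meridian of $S^2$. Along it, the exterior product of two suitably normalized generators converges in $C^1$ to a multiple of the sine of the polar angle. The singular orbits are the zeros of this product, so the angular length of the interval tends to $\pi$. The orbits have diameter tending to zero. Hence the annuli $\{|u-s|\le t\}$, with the metrics $e^{-2s}g$, converge to annuli in the half-plane.

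Let $\widetilde E\cong S^3\times[0,\infty)$ be the universal cover. The fundamental group of a $T^2$-orbit surjects onto that of the cross-section, so the preimage of an orbit is connected. It is covered by $p$ small balls, and so it also has diameter tending to zero. Thus the annuli of $\widetilde E$ have the same limits. Cap off $\widetilde E$ with a ball and extend the metric. In the resulting manifold, $\{u\le s\}$ has $g$-diameter $O(e^s)$. We have obtained an asymptotically flat $4$-manifold with one simply connected end, whose rescalings converge to the half-plane. This contradicts the theorem of Li and Sun, and proves Theorem \ref{thm3}. \qed

\medskip
\noindent{\bf Remark :} A single $L$-end is no obstruction, as it carries a flat metric. The role of having infinitely many is to force one of them to collapse in two directions. The question in \cite{PT} asks for a gap in every dimension, and Theorem \ref{thm1} shows that there is none in dimension four. We do not decide the corresponding question for $n=3$ or for a fixed $n\ge5$.

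\end{document}
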